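\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Phase retrieval from sampled Gabor transform magnitudes:\\ Stable counterexamples and the critical density}
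\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gabor transform magnitudes sampled on a lattice never determine all square-integrable signals up to global phase. We show that this failure is stable when the lattice has density below four and unstable when it has density above four. In the first case, every sufficiently small perturbation of the lattice admits counterexamples. In the second, almost every perturbation, however small, determines all of $L^2(\bbR)$. The same threshold holds for random perturbations of arbitrary uniformly discrete sets. Our counterexamples have Gaussian decay in time and frequency, at a rate which cannot be improved.
\end{abstract}

\section{Introduction}

Write $\phi(t)=\rme^{-\pi t^2}$ and let
\[
\calV_\phi f(x,\omega)=\int_\bbR f(t)\phi(t-x)\rme^{-2\pi\rmi t\omega}\dd t,\qquad (x,\omega)\in\bbR^2,
\]
be the Gabor transform of $f\in L^2(\bbR)$. \emph{Gabor phase retrieval} asks for the recovery of $f$ from the values of $|\calV_\phi f|$ on a set $S\subset\bbR^2$. We call $f_+,f_-\in L^2(\bbR)$ a \emph{counterexample on $S$} if
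\[
|\calV_\phi f_+|=|\calV_\phi f_-| \mbox{ on } S
\]
and $f_+\neq\rme^{\rmi\mu}f_-$ for all $\mu\in\bbR$. A set without counterexamples is a \emph{uniqueness set}.

Alaifari and Wellershoff \cite{AW} constructed counterexamples with Gaussian decay on any family of equidistant parallel lines, and hence on any lattice. Grohs and Liehr \cite{GL} extended the lattice result to all windows, and the signals occurring in lattice counterexamples are dense in $L^2(\bbR)$ \cite{ABW}. These constructions depend on the exact position of the sampling points. For unstructured sets, one can split $S$ into two zero sets of Gabor transforms, as in \cite{BCE}; this covers densities below two. In the other direction, Grohs, Liehr and Rathmair \cite{GLR} found uniqueness sets of every uniform density above twelve. These are unions of three perturbed lattices and are not uniformly discrete. Recently, de Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT} proved that uniformly discrete uniqueness sets exist. Their theorem covers all dimensions and a larger class of windows, and in our setting it guarantees a separation of $10^{-7}$. Sharp densities are known for a version of the problem with several windows \cite{SZ}.

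This leaves open how much of the failure on lattices is due to their arithmetic structure:

\begin{question}\label{q}
For which lattices is there a $\rho>0$ such that counterexamples continue to exist after each lattice point is moved, in an arbitrary way, by at most $\rho$?
\end{question}

We show that every lattice of density $D<4$ has this property and that no lattice of density $D>4$ has it. More generally, perturb the points of any uniformly discrete set independently and at random. Almost surely, the result admits counterexamples if its upper Beurling density is below four, and it is a uniqueness set if its lower Beurling density is above four. In particular, there are uniformly discrete uniqueness sets of every density above four. We also find the best possible decay of the counterexamples. The precise statement is Theorem~\ref{thm:main}. It is an infinite-dimensional counterpart of the fact that about $4n$ generic measurements suffice for phase retrieval in $\bbC^n$ \cite{BCE}.

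\subsection{Basic notions}

We identify $(x,\omega)$ with $z=x-\rmi\omega$. A set $\Lambda\subset\bbC$ is \emph{uniformly discrete} if the distances between its points have a positive lower bound. Its \emph{Beurling densities} $D^+(\Lambda)$ and $D^-(\Lambda)$ are the limits, as $r\to\infty$, of the largest and the smallest number of points per unit area in a disc (equivalently, a square) of size $r$. A \emph{$\rho$-perturbation} of $\Lambda$ is a set $\{\lambda+\xi_\lambda:\lambda\in\Lambda\}$ with $|\xi_\lambda|\le\rho$. In the \emph{random $\rho$-perturbation}, the $\xi_\lambda$ are independent and uniformly distributed in the disc of radius $\rho$.

For $\alpha>0$, let $\calE_\alpha$ be the space of entire functions with $\|F\|_\alpha:=\sup_z|F(z)|\rme^{-\pi\alpha|z|^2/2}<\infty$. The Bargmann transform $\calB$ maps $L^2(\bbR)$ bijectively onto the Fock space, which is contained in $\calE_1$ and contains $\calE_\alpha$ for $\alpha<1$. It satisfies \cite[Section 3.4]{G}
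\begin{equation}\label{eq:bargmann}
|\calV_\phi f(x,\omega)|=2^{-1/4}|\calB f(z)|\rme^{-\pi|z|^2/2}.
\end{equation}
Two entire functions $U,V$ form a \emph{real pair on $S$} if they are linearly independent over $\bbC$ and $U\ol V$ is real on $S$. Real pairs give counterexamples because
\begin{equation}\label{eq:polar}
|U+\rmi V|^2-|U-\rmi V|^2=4\Im(U\ol V).
\end{equation}
A dilation of the plane multiplies $\alpha$ and all densities by the same factor. A real pair stays real when both functions are multiplied by the same non-zero entire function, so the next lemma lets us disregard sparse sets of points.

\begin{lemma}\label{lem:sparse}
Let $\delta>0$, and suppose that $E\subset\bbC$ has $n(r)\le(\pi\delta+o(1))r^2$ points of modulus at most $r$, as $r\to\infty$. Then some non-zero function in $\calE_{7\delta}$ vanishes on $E$.
\end{lemma}

\begin{proof}
Take $z\prod_{\lambda\in E\setminus\{0\}}(1-z^4/\lambda^4)$. We may assume $0\notin E$. For $|z|=r$, the logarithm of the modulus of the product is at most
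\[
\int_0^\infty\log\Big(1+\frac{r^4}{t^4}\Big)\dd n(t)=\int_0^\infty\frac{4r^4n(t)}{t(t^4+r^4)}\dd t\le(\pi^2\delta+o(1))r^2.\qedhere
\]
\end{proof}

Put $[z,w]:=\Im(\ol zw)$ and $F^\flat(z):=F(z)\rme^{-\pi|z|^2/2}$. The shifts $\operatorname{T}_qF(z):=\rme^{\pi\ol qz-\pi|q|^2/2}F(z-q)$ are isometries of $\calE_1$, since $(\operatorname{T}_qF)^\flat(z)=\rme^{\pi\rmi[q,z]}F^\flat(z-q)$. Let $\Gamma$ be a lattice of density one. Multiplying its Weierstrass sigma function by a suitable $\rme^{cz^2}$ gives an odd entire function $\theta$ with simple zeros exactly on $\Gamma$ such that $\theta^\flat(z+\gamma)=\chi(\gamma)\rme^{\pi\rmi[\gamma,z]}\theta^\flat(z)$ for $\gamma\in\Gamma$, where $\chi(\gamma)=\pm1$. This follows from Legendre's relation; see \cite{GLy}. The function $\theta_q:=\operatorname{T}_q\theta\in\calE_1$ vanishes exactly on $q+\Gamma$, and
\begin{equation}\label{eq:quasi}
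\theta_q^\flat(z+\gamma)=\chi(\gamma)\rme^{\pi\rmi[\gamma,z]}\rme^{2\pi\rmi[q,\gamma]}\theta_q^\flat(z),\qquad\gamma\in\Gamma.
\end{equation}

For the sharpness of our results, we need two further tools. Subharmonic functions are understood not to be identically $-\infty$.

\begin{lemma}\label{lem:sub}
Let $u_n$ and $u$ be subharmonic on a plane domain.
\begin{enumerate}
\item[(a)] If $(u_n)$ is locally uniformly bounded above and does not tend to $-\infty$ locally uniformly, then a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function.
\item[(b)] If $u_n\to u$ in $L^1_{\mathrm{loc}}$, then $\nabla u_n\to\nabla u$ in $L^1_{\mathrm{loc}}$. If $u$ is also continuous, then $u_n\le u+o(1)$ uniformly on compact sets.
\item[(c)] For almost every $z_0$, there is a real polynomial $P$ on $\bbR^2$ of degree at most two such that $r^{-2}(u-P)(z_0+r\,\cdot)\to0$ in $L^1_{\mathrm{loc}}$ as $r\to0$. The constant $\Delta P$ is the density at $z_0$ of the absolutely continuous part of $\Delta u$.
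\end{enumerate}
\end{lemma}

Parts (a) and (b) are \cite[Theorems 3.2.12 and 3.2.13]{H}. Part (c) follows from the almost everywhere $L^1$-differentiability of $\nabla u$ \cite[Theorem 3.4]{ABC} by Poincar\'e's inequality on dyadic discs; for the value of $\Delta P$, see \cite[Theorem 1.1]{APR}.

\begin{lemma}[Warren's bound; see Theorem 6.2.1 in \cite{M}]\label{lem:warren}
Let $N\ge k\ge2$. The vector of signs of $N$ real polynomials of degree at most $d$ on $\bbR^k$ takes at most $(50dN/k)^k$ values in $\{-1,0,1\}^N$.
\end{lemma}

\section{Main result}

We begin with an explicit real pair. Let $\Lambda$ be a lattice of density four, and let $\theta$ belong to $\Gamma:=2\Lambda$. For a parameter $p\in\bbC$, put
\[
K(U,V)(z):=\rme^{-4\pi\rmi[p,z]}U^\flat(z)\ol{V^\flat(z)}.
\]
For $\lambda\in\Lambda$, oddness and quasi-periodicity of $\theta$ give $\theta_q^\flat(\lambda)=-\rme^{2\pi\rmi[q,\lambda]}\theta_\lambda^\flat(q)$ and $\theta^\flat_\lambda(-q)=-\chi(2\lambda)\theta^\flat_\lambda(q)$. Hence
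\begin{equation}\label{eq:K}
K(\theta_q,\theta_{-q'})(\lambda)=-\chi(2\lambda)\rme^{2\pi\rmi[q+q'-2p,\lambda]}\,\theta_\lambda^\flat(q)\ol{\theta_\lambda^\flat(q')},\qquad\lambda\in\Lambda.
\end{equation}
This is real for $q=q'=p$. If $2p\notin\Gamma$, then $\theta_p$ and $\theta_{-p}$ have different zeros, and so
\begin{equation}\label{eq:pair}
\rme^{-4\pi\ol pz}\theta_p(z),\qquad\theta_{-p}(z)
\end{equation}
is a real pair on $\Lambda$. For a suitable $p$, this pair can be deformed to follow the sampling points.

\begin{lemma}\label{lem:lattice}
Let $\Lambda$ be a lattice of density $D$ and let $\alpha>D/4$. There is a $\rho>0$ such that $\calE_\alpha$ contains a real pair on every $\rho$-perturbation of $\Lambda$.
\end{lemma}

\begin{remark}
Elliptic functions for the doubled lattice were used by Sun and Zhou \cite{SZ} to build counterexamples to the multi-window problem on unperturbed rectangular lattices.
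\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:lattice}]
After a dilation, $D=4$ and $\alpha>1$. Let $\lambda_1,\dots,\lambda_4$ represent $\Lambda/\Gamma$.

\emph{Step 1: The choice of $p$.} For $k\in\bbC$, consider the functions
\[
E_1^k=K(\theta_{p+k},\theta_{-p}),\quad E_2^k=\ol{K(\theta_p,\theta_{-p+k})},\quad E_3^k=K(\theta_p,\theta_{-p-k}),\quad E_4^k=\ol{K(\theta_{p-k},\theta_{-p})}.
\]
By \eqref{eq:quasi}, each satisfies $E_l^k(z+\gamma)=\rme^{2\pi\rmi[k,\gamma]}E_l^k(z)$ for $\gamma\in\Gamma$. By \eqref{eq:K}, up to non-zero row and column factors, the matrix $(E_l^k(\lambda_j))_{j,l}$ has the rows
\[
\Big(\theta_{\lambda_j}(p+k)\ol{\theta_{\lambda_j}(p')},\ \ \theta_{\lambda_j}(p-k)\ol{\theta_{\lambda_j}(p')},\ \ \theta_{\lambda_j}(p)\ol{\theta_{\lambda_j}(p'+k')},\ \ \theta_{\lambda_j}(p)\ol{\theta_{\lambda_j}(p'-k')}\Big)
\]
with $(p',k')=(p,k)$. The determinant of these rows is holomorphic in $(p,k)$ and antiholomorphic in $(p',k')$. If it vanished whenever $(p',k')=(p,k)$, it would vanish identically.

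Now take $p=\lambda_1$, $k=\lambda_3-\lambda_1$, $p'=\lambda_2$ and $k'=\lambda_4-\lambda_2$. The first two columns vanish exactly in rows 2 and 3, and the last two exactly in rows 1 and 4. So the determinant is, up to sign, a product of two minors of size two. By \eqref{eq:quasi} with $\gamma=2k$, the quotient of the first two entries in row $j\in\{1,4\}$ is $c\,\rme^{4\pi\rmi[\lambda_j,k]}$, with $c\ne0$ independent of $j$. The integer $4[\lambda_4-\lambda_1,\lambda_3-\lambda_1]$ is odd, because the two vectors form a basis of $\Lambda/2\Lambda$. The two quotients thus have opposite signs, and the first minor is non-zero. The same argument applies to the second.

We can therefore fix $p$ with $2p\notin\Gamma$ such that the real-analytic function $k\mapsto\det(E_l^k(\lambda_j))$ is not identically zero. Its zero set $\Sigma$ is closed and has measure zero.

\emph{Step 2: Avoiding $\Sigma$.} We use the idea of multi-coset sampling. Choose $\psi\in C_c^\infty(\bbC)$ whose $\Gamma$-translates sum to one. Then $\check\psi(z):=\int\psi(k)\rme^{2\pi\rmi[k,z]}\dd k$ equals one at the origin and vanishes on the rest of $\Gamma$. For a large integer $N$, put $\psi_N(k)=N^2\psi(Nk)$, and let $G$ consist of the $N^2$ points of $N^{-1}\Gamma$ in a fixed fundamental parallelogram of $\Gamma$. The functions $\rme^{2\pi\rmi[\kappa,\cdot]}$, $\kappa\in G$, are the characters of $\Gamma/N\Gamma$. Let $J$ be the set of $\kappa\in G$ for which the support of $\psi_N(\cdot-\kappa)$ meets $\Sigma$. Since $\Sigma$ is closed and null, $|J|=o(N^2)$.

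By the independence of characters, there is a union $\Gamma_0$ of $|J|$ cosets of $N\Gamma$ for which the matrix $(\rme^{-2\pi\rmi[\kappa,\gamma]})_{\kappa\in J,\,\gamma\in\Gamma_0/N\Gamma}$ is invertible. Given $\gamma_0\in\Gamma\setminus\Gamma_0$, we can thus alter the indicator function of $\gamma_0+N\Gamma$ on $\Gamma_0$ so that it takes the form $m(\gamma)=\sum_{\kappa\in G\setminus J}m_\kappa\rme^{2\pi\rmi[\kappa,\gamma-\gamma_0]}$. The function $b:=\sum_\kappa m_\kappa\psi_N(\cdot-\kappa)\in C_c^\infty(\bbC\setminus\Sigma)$ depends only on $\gamma_0$ modulo $N\Gamma$, and
\begin{equation}\label{eq:b}
\int b(k)\rme^{2\pi\rmi[k,\gamma-\gamma_0]}\dd k=m(\gamma)\,\check\psi\Big(\frac{\gamma-\gamma_0}N\Big)=\delta_{\gamma\gamma_0},\qquad\gamma\in\Gamma\setminus\Gamma_0.
\end{equation}
Put $\Lambda':=\{\lambda_1,\dots,\lambda_4\}+(\Gamma\setminus\Gamma_0)$. Fix $N$ so large that $\Lambda\setminus\Lambda'$ has density less than $(\alpha-1)/8$.

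\emph{Step 3: The linearised problem.} Let $\mu=\lambda_{j_0}+\gamma_0\in\Lambda'$. Define $c_1,\dots,c_4\in C_c^\infty(\bbC\setminus\Sigma)$ by
\[
\sum_{l=1}^4c_l(k)E_l^k(\lambda_j)=\rmi\,b(k)\rme^{-2\pi\rmi[k,\gamma_0]}\delta_{jj_0},\qquad j=1,\dots,4,
\]
and set
\[
u_\mu=\int\big(c_1(k)\theta_{p+k}-\ol{c_4(k)}\theta_{p-k}\big)\dd k,\qquad v_\mu=\int\big(\ol{c_3(k)}\theta_{-p-k}-c_2(k)\theta_{-p+k}\big)\dd k.
\]
By \eqref{eq:b}, for $\lambda\in\Lambda'$,
\[
\Im\big(K(u_\mu,\theta_{-p})+K(\theta_p,v_\mu)\big)(\lambda)=\Im\int\sum_lc_l(k)E_l^k(\lambda)\dd k=\delta_{\lambda\mu}.
\]
Only finitely many functions $c_l\rme^{2\pi\rmi[\cdot,\gamma_0]}$ occur as $\mu$ varies. Let $z$ lie in the fundamental parallelogram. By \eqref{eq:quasi}, each term of $u_\mu^\flat(z+\gamma)$ and $v_\mu^\flat(z+\gamma)$ is a unimodular multiple of an integral of $\rme^{\pm2\pi\rmi[k,\gamma-\gamma_0]}$ against a function in a bounded subset of $C_c^\infty(\bbC)$. Integration by parts gives $|u_\mu^\flat(z)|+|v_\mu^\flat(z)|\le C(1+|z-\mu|)^{-3}$ for all $z\in\bbC$ and $\mu\in\Lambda'$. Therefore $u_y:=\sum y_\mu u_\mu$ and $v_y:=\sum y_\mu v_\mu$ define bounded real-linear maps from $\ell^\infty(\Lambda';\bbR)$ to $\calE_1$.

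\emph{Step 4: The nonlinear problem.} Given $|\xi_\lambda|\le\rho$, define a map on $\ell^\infty(\Lambda';\bbR)$ by
\[
\Phi_\xi(y)_\lambda:=\Im K(\theta_p+u_y,\theta_{-p}+v_y)(\lambda+\xi_\lambda).
\]
By \eqref{eq:K} and Step 3, $\Phi_0(y)_\lambda=y_\lambda+\Im K(u_y,v_y)(\lambda)$. The gradient of $U^\flat\ol{V^\flat}$ is bounded by $C\|U\|_1\|V\|_1$: at the origin this is Cauchy's estimate, and the shifts $\operatorname{T}_q$ transport it to every point. The same bound, with another constant, holds for $K(U,V)$. So on a ball $\|y\|_\infty\le r\le1$, the map $y\mapsto y-\Phi_\xi(y)$ has Lipschitz constant at most $C(r+\rho)$, and its value at zero has norm at most $C\rho$. If we choose first $r$ and then $\rho$ small, it is a contraction of this ball. Its fixed point satisfies $\Phi_\xi(y)=0$.

For small $r$, the functions $\rme^{-4\pi\ol pz}(\theta_p+u_y)$ and $\theta_{-p}+v_y$ are linearly independent, as those in \eqref{eq:pair} are. They form a real pair on the perturbation of $\Lambda'$. We multiply both by the function which Lemma~\ref{lem:sparse} provides for the remaining points and obtain a real pair in $\calE_\alpha$.
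\end{proof}

Next, we dispense with the lattice. For fixed $V$, the condition $\Im(U\ol V)(z)=0$ is one real-linear equation for $U$, so each complex degree of freedom of $U$ can serve two sampling points. We let $U$ serve the black squares of a large chessboard and $V$ the white ones, which gains another factor of two.

\begin{lemma}\label{lem:low}
Let $\Lambda$ be uniformly discrete, let $\rho>0$ and let $\alpha>D^+(\Lambda)/4$. Almost surely, $\calE_\alpha$ contains a real pair on the random $\rho$-perturbation of $\Lambda$.
\end{lemma}

\begin{proof}
After dilating and adding points, we may assume that each square $j+[0,1)^2$, $j\in\bbZ[\rmi]$, contains exactly $2\nu$ points of $\Lambda$, where $\nu<2\alpha$ is a positive integer. Fix $\delta\in(0,1/4)$ with $\nu/2+92\nu\delta<\alpha$. Fix also a set of $\nu$ points in $(0,1)^2$, and let $Z$ be the union of its $\bbZ[\rmi]$-translates. Write $X_\lambda=\lambda+\xi_\lambda$. We will choose first a large integer $L$ and then a large $t>0$. The constants $C,C_1,C_2,C_3$ depend on neither.

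\emph{Step 1: The ansatz.} Call $Q_j:=L(j+[0,1)^2)$ black if $j\in(1+\rmi)\bbZ[\rmi]$, and white otherwise. Each block contains $n:=\nu L^2$ points of $Z$ and $2n$ points of $\Lambda$. By Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{R}, there is a polynomial whose modulus is less than one on $[\delta,1-\delta]^2$ and greater than one off $(0,1)^2$. A high power $q$ of it satisfies $|q|\le1/2$ on the former set and $|q(z)|\ge2+|z|$ on the latter. Put $\kappa_j(z):=1/(1+q(z/L-j)^L)$. Then
\begin{equation}\label{eq:cutoff}
\tfrac23\le|\kappa_j|\le2\ \mbox{ on } L(j+[\delta,1-\delta]^2),\qquad|\kappa_j(z)|\le2(2+|z/L-j|)^{-L}\ \mbox{ for } z\notin\operatorname{int}Q_j.
\end{equation}
List the points of $Z\cap Q_j$ and the $L\deg q$ poles of $\kappa_j$ for all black blocks, with multiplicity. This list is periodic under $\Gamma:=(1+\rmi)L\bbZ[\rmi]$, so it is the list of zeros of a product $U_0$ of $n+L\deg q$ dilated and shifted copies of $\theta$. Define $V_0$ in the same way for the white blocks. Put $\alpha_1=(n+L\deg q)/(2L^2)=\nu/2+O(1/L)$. By \eqref{eq:quasi}, $|U_0|\rme^{-\pi\alpha_1|z|^2/2}$ and $|V_0|\rme^{-\pi\alpha_1|z|^2/2}$ are $\Gamma$-periodic, and a translation by $\gamma\in\Gamma$ changes $\arg(U_0\ol{V_0})$ by a constant. For bounded coefficients $(c_p)_{p\in Z}$, let
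\[
s_j(z)=\kappa_j(z)\sum_{p\in Z\cap Q_j}\frac{c_p}{z-p},\qquad U=\rme^{tz}U_0\Big(1+\sum_{j\text{ black}}s_j\Big),\qquad V=V_0\Big(1+\sum_{j\text{ white}}s_j\Big).
\]
By periodicity and \eqref{eq:cutoff}, $\rme^{-tz}U$ and $V$ belong to $\calE_{\alpha_1}$. For $\lambda\in\Lambda\cap Q_j$, put
\[
\psi_\lambda=\pm\big(t\Im X_\lambda+\arg(U_0\ol{V_0})(X_\lambda)\big),\qquad\vartheta_\lambda=\psi_\lambda+\arg\kappa_j(X_\lambda),
\]
with the plus sign if $Q_j$ is black. These angles are defined almost surely. Let $s$ be the sum of the $s_{j'}$ over the blocks of the colour of $Q_j$, and $s^*$ the sum over the others. Then $U\ol V$ is real at $X_\lambda$ if and only if
\begin{equation}\label{eq:cond}
\Im\Big(\rme^{\rmi\psi_\lambda}\big(1+s(X_\lambda)\big)\big(1+\ol{s^*(X_\lambda)}\big)\Big)=0.
\end{equation}

\emph{Step 2: A determinant bound.} Define the real-linear map $M_j:\bbC^n\to\bbR^{2n}$ by
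\[
(M_jc)_\lambda=\Im\Big(\rme^{\rmi\vartheta_\lambda}\sum_{p\in Z\cap Q_j}\frac{c_p}{X_\lambda-p}\Big),\qquad\lambda\in\Lambda\cap Q_j.
\]
Call $Q_j$ \emph{good} if $|\det M_j|>L^{-C_1L^2}$ and $\dist(X_\lambda,Z)>L^{-2}$ for all $\lambda\in\Lambda\cap Q_j$. We claim that for a suitable $C_1$, large $L$ and large $t$, each block is good with probability at least $1-\delta$.

First replace the $\vartheta_\lambda$ by uniform angles which are independent of each other and of the $X_\lambda$. Let $W$ be the $2n\times n$ matrix with entries $1/(X_\lambda-p)$, and let $\Theta=\operatorname{diag}(\rme^{2\rmi\vartheta_\lambda})$. Then $|\det M_j|=2^{-n}|\det(\Theta W\,|\,\ol W)|$. The last determinant is affine in each $\rme^{2\rmi\vartheta_\lambda}$. Its coefficients are $\pm\det W_I\,\ol{\det W_{I^c}}$, where $W_I$ consists of the rows in a set $I$ of size $n$. The mean of $\log|a+b\rme^{\rmi\vartheta}|$ is $\max(\log|a|,\log|b|)$. Applying this to one angle at a time gives
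\[
\bbE\log|\det M_j|\ge\bbE\log|\det W_I|+\bbE\log|\det W_{I^c}|-n\log2.
\]
Let $I$ contain $\nu$ points of $\Lambda$ from each unit square. Number the corresponding $X_i$ and the points $p_i\in Z\cap Q_j$ so that $|X_i-p_i|\le\rho+\sqrt2$. Cauchy's formula reads
\[
|\det W_I|=\prod_i\frac1{|X_i-p_i|}\prod_{i<k}\frac{|X_i-X_k||p_i-p_k|}{|X_i-p_k||X_k-p_i|}.
\]
The factor with index $(i,k)$ equals $\big|1-\frac{(X_i-p_i)(X_k-p_k)}{(X_i-p_k)(X_k-p_i)}\big|$, which is $1+O(|p_i-p_k|^{-2})$ for distant pairs. For the other pairs, its logarithm has expectation at least $-C$, since the $X_i$ are independent with bounded densities. The same holds for $I^c$. Summing gives $\bbE\log|\det M_j|\ge-CL^2\log L$, while Hadamard's inequality gives $\bbE\log^+|\det M_j|\le CL^2\log L$. By Markov's inequality, the determinant condition fails with probability at most $\delta/4$ if $C_1$ is large. The distance condition fails with probability $O(L^{-2})$. With uniform angles, a block is thus good with probability at least $1-\delta/2$, wherever the points of $\Lambda$ lie in their closed unit squares.

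Now fix $L$ and suppose that the claim fails for a sequence of blocks and of $t\to\infty$. Translating by $\Gamma$ changes all angles in a block by a common constant, which does not affect $|\det M_j|$. Passing to a subsequence, we may therefore assume that the block is fixed and that the positions of its $2n$ points converge. The joint density of the $X_\lambda$ then converges in $L^1$. By the Riemann--Lebesgue lemma, the joint law of the $X_\lambda$ and $\rme^{\rmi\vartheta_\lambda}$ converges weakly to a law with independent uniform angles. Being good is an open condition, so its probability has lower limit at least $1-\delta/2$. This contradiction proves the claim.

\emph{Step 3: Discarding points.} In a good block, successively delete any row of $M_j$ whose distance from the span of the other remaining rows is less than $L^{-C_2}$, where $C_2=(C_1+8\nu)/\delta$. Each deletion multiplies the volume spanned by the rows by more than $L^{C_2}$. The rows have length at most $L^4$, so this volume never exceeds $L^{8n}$. Hence at most $\delta L^2$ rows are deleted. The dual basis of the remaining rows consists of vectors of length at most $L^{C_2}$.

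Let $\Lambda'$ consist of the points in good blocks whose rows remain and whose distance from the boundary of their block is at least $\delta L+\rho$. Different blocks are good independently of each other. By the strong law of large numbers, the upper proportion of bad blocks in large discs about the origin is almost surely at most $\delta$. In that case, $\Lambda\setminus\Lambda'$ has at most $(13\nu\delta+o(1))\pi r^2$ points of modulus at most $r$. By Lemma~\ref{lem:sparse} and the choice of $\delta$, it suffices to make $U,V$ a real pair on $\{X_\lambda:\lambda\in\Lambda'\}$.

\emph{Step 4: A fixed point.} Let $y\in[-2,2]^{\Lambda'}$. Set $c=0$ in bad blocks. In a good block $Q_j$, use the dual basis to choose $c$, linearly in $y|_{Q_j}$, so that $\Im(\rme^{\rmi\psi_\lambda}s_j(X_\lambda))=y_\lambda$ for $\lambda\in\Lambda'\cap Q_j$. Then $|c_p|\le6nL^{C_2}$, and so $|s_j(z)|\le L^{C_3}|\kappa_j(z)|$ whenever $\dist(z,Z)>L^{-2}$. By \eqref{eq:cutoff}, the left side of \eqref{eq:cond} equals
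\[
\sin\psi_\lambda+y_\lambda+e_\lambda(y),\qquad\mbox{where }|e_\lambda(y)|\le CL^{2C_3}2^{-L}\le1,
\]
for $\lambda\in\Lambda'$ and large $L$. Each $e_\lambda$ is continuous in the product topology, as the series converge uniformly in $y$. By the Schauder--Tychonoff theorem, the map $y\mapsto(-\sin\psi_\lambda-e_\lambda(y))_\lambda$ has a fixed point in $[-2,2]^{\Lambda'}$. This solves \eqref{eq:cond} on $\Lambda'$.

Finally, on $\Gamma$ the sum $\sum_j|s_j|$ is at most $1/2$ and $|U_0/V_0|$ is a positive constant. So $U/V$ is finite and unbounded on $\Gamma\cap\bbR$, and $U,V$ are linearly independent.
\end{proof}

We turn to the sharpness of the last two results. The key observation is that on suitable large discs, the zero set of $\Im(U\ol V)$ can be described by about $4\alpha$ real parameters per unit area. The following deterministic lemma finds these discs.

\begin{lemma}\label{lem:model}
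Let $U,V\in\calE_\alpha$ be linearly independent and put $h=\Im(U\ol V)$. For each $L$ in some infinite set of positive integers, there are
\begin{itemize}
\item a point $z_L\in\bbZ[\rmi]$ with $|z_L|\le L^2$, and integers $a,b\ge0$ with $a+b\le\pi\alpha L^2$,
\item a polynomial $g(\zeta)=\gamma_1\zeta+\gamma_2\zeta^2$ with $\gamma_1,\gamma_2\in\bbZ[\rmi]$ of modulus at most $L^4$,
\item a number $\sigma\in\bbR$ and entire functions $A,B$,
\end{itemize}
with the following properties as $L\to\infty$.
\begin{enumerate}
\item[(i)] $|A(\zeta)|\le\rme^{a|\zeta|^2}$ and $|B(\zeta)|\le\rme^{b|\zeta|^2}$ for $|\zeta|\le3/2$.
\item[(ii)] $H:=\sigma|B|^2+\Im(\rme^gA\ol B)$ has the same zeros as $\zeta\mapsto h(z_L+L\zeta)$.
\item[(iii)] $|H|\ge\rme^{-o(L^2)}m$ on the unit disc outside a set of area $o(1)$, where
\[
m(\zeta):=|\sigma|\rme^{2b|\zeta|^2}+|\rme^{g(\zeta)}|\rme^{(a+b)|\zeta|^2}.
\]
\end{enumerate}
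\end{lemma}

\begin{proof}
\emph{Step 1: The location.} The Wronskian $W=U'V-UV'$ is not identically zero, and Cauchy's estimate gives $|W(z)|\le C(1+|z|)\rme^{\pi\alpha|z|^2}$. The means of $\log|V|$ and $\log|W|$ over circles about the origin increase with the radius. By Lemma~\ref{lem:sub}(a), $R^{-2}\log|V(R\,\cdot)|$ and $R^{-2}\log|W(R\,\cdot)|$ therefore converge in $L^1_{\mathrm{loc}}$ to subharmonic functions $v$ and $w$ along some sequence $R\to\infty$. We have $w(z)\le\pi\alpha|z|^2$, and the means of $w$ over circles about the origin are non-negative. Jensen's formula gives
\[
\int_0^1\frac{\Delta w(\{|z|<t\})}{2\pi t}\dd t\le\pi\alpha.
\]
So the absolutely continuous part of $\Delta w$ has density at most $4\pi\alpha$ on a subset of the unit disc of positive area. Choose $z_0$ in this subset at which $v$ and $w$ have polynomials $P_v$ and $P_w$ as in Lemma~\ref{lem:sub}(c). Write $\Delta P_v=4b_0$ and $\Delta P_w=4(a_0+b_0)$. Then $b_0\ge0$ and $0\le a_0+b_0\le\pi\alpha$.

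Let $P=P_w-2P_v$. There are $\zeta_*,\tau\in\bbC$ with $|\tau|=1$ such that, for all small $r>0$,
\begin{equation}\label{eq:mono}
\zeta\mapsto P\big(z_0+r(\zeta_*+\tau\zeta)\big)\mbox{ is non-decreasing in $\Re\zeta$ and in $\Im\zeta$ on }[-3,3]^2.
\end{equation}
This is trivial if $P$ is constant. If $\nabla P(z_0)\ne0$, take $\zeta_*=0$ and let $\tau(1+\rmi)$ point along $\nabla P(z_0)$. Otherwise $\zeta\mapsto\nabla P(z_0+\zeta)$ is a non-zero real-linear map. Then take $\zeta_*$ at which its value is much larger than its norm, and let $\tau(1+\rmi)$ point along that value.

Put $L=rR$ and substitute $z=R(z_0+r(\zeta_*+\tau\zeta))$ in all functions. There are complex polynomials $g_1,g_2$ in $\zeta$, of degree at most two and with coefficients $O(R^2)$, such that
\[
R^2P_v(z/R)=\Re g_2+b_0L^2|\zeta|^2,\qquad R^2P_w(z/R)=\Re(g_1+g_2)+(a_0+b_0)L^2|\zeta|^2.
\]
Put $B_0=V\rme^{-g_2}$ and $W_0=W\rme^{-g_1-g_2}$. If $r=r(R)$ tends to zero slowly enough, then $L\ge R^{2/3}$ and
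\begin{equation}\label{eq:conv}
L^{-2}\log|B_0|\to b_0|\zeta|^2,\qquad L^{-2}\log|W_0|\to(a_0+b_0)|\zeta|^2\qquad\mbox{in }L^1(\{|\zeta|<5\}).
\end{equation}
By Lemma~\ref{lem:sub}(b), the corresponding upper bounds hold uniformly on $[-3,3]^2$.

\emph{Step 2: Subtracting a constant from $U/V$.} By Lemma~\ref{lem:sub}(b), the first convergence in \eqref{eq:conv} holds in $W^{1,1}((-3,3)^2)$. On a segment, the supremum norm is bounded by a multiple of the $W^{1,1}$ norm. By Fubini's theorem and Markov's inequality, the convergence is therefore uniform on a grid, depending on $R$, of horizontal and vertical segments which cross the square and have gaps $o(1)$. On this grid,
\[
|(U/V)'(z)|=|W|/|V|^2\le\exp\big(R^2P(z/R)+o(L^2)\big).
\]
Let $c$ be the value of $U/V$ at a vertex of the grid in $[-3,-2]^2$. Every point of the grid in $[-2,2]^2$ can be reached from this vertex by moving up and to the right along the grid. Integrating along such a path and using \eqref{eq:mono}, we get $|U/V-c|\le\exp(R^2P(z/R)+o(L^2))$ at that point. So $A_0:=(U-cV)\rme^{-g_1}$ satisfies
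\begin{equation}\label{eq:A}
|A_0(\zeta)|\le\exp\big(a_0L^2|\zeta|^2+o(L^2)\big)
\end{equation}
on this part of the grid. The maximum principle in each cell extends \eqref{eq:A} to all $|\zeta|\le7/4$.

We claim that $a_0\ge0$. If not, the maximum principle gives $|A_0|\le\rme^{(a_0+o(1))L^2}$ on the unit disc. With derivatives in $\zeta$,
\[
\tau LW_0=A_0'B_0-A_0B_0'+(g_1-g_2)'A_0B_0.
\]
Cauchy's estimate then gives $|W_0|\le\rme^{a_0L^2/2}$ on a fixed small disc about zero, for large $R$. This contradicts \eqref{eq:conv}, since $a_0+b_0\ge0$.

\emph{Step 3: A lower bound for $h$.} Form $\tilde h$ and $\tilde W$ in the same way as $h$ and $W$, but from the Taylor polynomials of $U$ and $V$ at $z=0$ of degree $\lfloor R^3\rfloor$. Cauchy's estimate on $|z|=30R$ shows that $|h-\tilde h|+|W-\tilde W|\le\rme^{-R^3}$ for $|z|\le2R$ and large $R$. For holomorphic $f$, one has $-\Delta\log|\Im f|=|f'|^2/(\Im f)^2$ wherever $\Im f\neq0$. Applied to the quotient of the Taylor polynomials, this gives
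\[
|\tilde W|^2=-\tilde h^2\,\Delta_z\log|\tilde h|\qquad\mbox{wherever }\tilde h\ne0.
\]
On all but finitely many horizontal or vertical lines of the $z$-plane, $\tilde h$ is a non-zero polynomial of degree at most $2R^3$. Outside a subset of the line of length at most four, the distance to each complex root is at least $R^{-3}$. There, the second derivative of $\log|\tilde h|$ along the line has modulus at most $2R^9$. Hence $|\tilde W|\le R^5|\tilde h|$ on $\{|\zeta|\le1\}$ outside a set of $\zeta$-area $O(1/L)$. By \eqref{eq:conv}, $|W|\ge\rme^{-O(R^2)}$ outside a set of area $o(1)$, so the truncation errors are negligible. We conclude that
\begin{equation}\label{eq:h}
|h|\ge\tfrac12R^{-5}|W|\ge\exp\big(\Re(g_1+g_2)+(a_0+b_0)L^2|\zeta|^2-o(L^2)\big)
\end{equation}
on the unit disc outside a set of area $o(1)$.

\emph{Step 4: Normalisation.} We have $h=|\rme^{g_2}|^2H_0$, where $H_0=(\Im c)|B_0|^2+\Im(\rme^{g_1-g_2}A_0\ol{B_0})$. Outside a set of area $o(1)$, \eqref{eq:conv}, \eqref{eq:A} and \eqref{eq:h} give
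\[
|\Im c|\,\rme^{2b_0L^2|\zeta|^2-o(L^2)}\le|\Im c||B_0|^2\le|H_0|+|\rme^{g_1-g_2}A_0B_0|\le\rme^{o(L^2)}|H_0|.
\]
Together with \eqref{eq:h}, this is (iii) for $\sigma=\Im c$, $g=g_1-g_2$, $a=a_0L^2$ and $b=b_0L^2$.

Now undo the rotation $\tau$, round the centre to $\bbZ[\rmi]$ and round $L$ up. This changes $|\zeta|^2$ by $O(1/L)$. Round $a$ and $b$ down. Round the non-constant coefficients of $g$ to $\bbZ[\rmi]$, and absorb the exponential of the bounded remainder in $A_0$. Remove the constant term of $g$ by rescaling $\sigma$ and multiplying $A_0$ by a unimodular number; this multiplies $H$ and $m$ by the same positive constant. Finally, multiply $A_0$ and $B_0$ by a common constant $\rme^{-o(L^2)}$ to obtain (i). These changes preserve (ii) and (iii). The bounds on $z_L,\gamma_1,\gamma_2$ follow from $R\le L^{3/2}$.
\end{proof}

\begin{lemma}\label{lem:high}
Let $\Lambda$ be uniformly discrete, let $\rho>0$ and let $0<\alpha<D^-(\Lambda)/4$. Almost surely, $\calE_\alpha$ contains no real pair on the random $\rho$-perturbation of $\Lambda$.
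\end{lemma}

\begin{remark}
The idea of combining Taylor truncation, random sampling and Warren's bound in this problem is due to \cite{DGLT}. To reach the sharp constant, we truncate the functions from Lemma~\ref{lem:model} rather than $U$ and $V$. We also use the Vapnik--Chervonenkis symmetrisation with a large second sample, as Koml\'os, Pach and Woeginger did for $\epsilon$-nets \cite{KPW}.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:high}]
Choose $D<D^-(\Lambda)$, $s\in(1,3/2)$ and $\epsilon>0$ such that $4\pi\alpha s^2+5\epsilon<\pi D$. For large integers $L$, put
\[
N=\lceil\pi DL^2\rceil,\qquad k=\lfloor(4\pi\alpha s^2+5\epsilon)L^2\rfloor,\qquad\eta=\frac{s^{-\epsilon L^2}}{1-1/s}.
\]
Then $k/N$ tends to a limit $\kappa\in(0,1)$.

\emph{Step 1: A family of sets.} Fix $z_L,a,b,g$ within the bounds of Lemma~\ref{lem:model}, and fix the sign of $\sigma$. There are at most $L^C$ such choices. Let $\mathcal Y$ be the family of sets
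\[
Y=\big\{|\zeta|\le1:\ \big|\sigma|Q|^2+\Im(\rme^gP\ol Q)\big|\le3\eta m\big\},
\]
where $\sigma$ has the given sign, $m$ is as in Lemma~\ref{lem:model}, and $P,Q$ are complex polynomials with $\deg P<2s^2a+\epsilon L^2$ and $\deg Q<2s^2b+\epsilon L^2$. The family has at most $k$ real parameters. Whether a given point lies in $Y$ is decided by the sign of a polynomial of degree at most six in these parameters.

Fix $N$ points of $\Lambda$ within distance $L-\rho$ of $z_L$. Let $X_1,\dots,X_N$ be their perturbations, written in the coordinate $\zeta=(z-z_L)/L$. Let $M$ be a large integer, independent of $L$. As $\Lambda$ is uniformly discrete, there is an $\epsilon_0>0$, independent of $L$, such that $\sum_i\bbP(X_i\in Y)\le N/M$ whenever $Y$ has area at most $\epsilon_0$. Let $\Omega$ be the event that some $Y\in\mathcal Y$ of area at most $\epsilon_0$ contains all $X_i$. (This event and the next are projections of Borel sets, and so are measurable after completion.)

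\emph{Step 2: The probability of $\Omega$.} Take independent copies $X_{i,1}=X_i,X_{i,2},\dots,X_{i,M}$ of each $X_i$. Let $\Omega'$ be the event that some $Y\in\mathcal Y$ contains all $X_{i,1}$ and at most $3N$ of the $X_{i,j}$. Condition on the $X_i$, and suppose that a set $Y$ witnesses $\Omega$. The expected number of further copies in $Y$ is at most $N$. By Markov's inequality, $\bbP(\Omega)\le2\bbP(\Omega')$.

The probability of $\Omega'$ does not change if we replace each $X_{i,1}$ in its definition by $X_{i,j_i}$, with independent uniform indices $j_i$. Now condition on all $X_{i,j}$. By Lemma~\ref{lem:warren}, $\mathcal Y$ cuts out at most $(300MN/k)^k$ subsets of these points. Consider one such subset, containing $n_i$ copies of $X_i$, with $\sum n_i\le3N$. It contains all $X_{i,j_i}$ with probability $\prod(n_i/M)\le(3/M)^N$. Therefore
\[
\bbP(\Omega)\le2\Big(\frac{300MN}k\Big)^k\Big(\frac3M\Big)^N=\Big(3(300/\kappa)^\kappa M^{\kappa-1}+o(1)\Big)^N\le\rme^{-N},
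\]
if first $M$ and then $L$ is large. Since $\sum_LL^C\rme^{-N}<\infty$, the Borel--Cantelli lemma shows that almost surely, for all large $L$, none of the events $\Omega$ occurs.

\emph{Step 3: Real pairs.} Suppose that $U,V\in\calE_\alpha$ form a real pair on the perturbed set, and apply Lemma~\ref{lem:model}. Let $P$ and $Q$ be the Taylor polynomials of $A$ and $B$ of the largest degrees allowed in Step 1. For $0<|\zeta|=t\le1$, Cauchy's estimate on the circle of radius $s$ gives
\[
|A(\zeta)-P(\zeta)|\le\eta\,\rme^{as^2}(t/s)^{2s^2a}\le\eta\,\rme^{at^2},
\]
because $s^2-t^2\le2s^2\log(s/t)$. Likewise, $|B-Q|\le\eta\rme^{bt^2}$. Thus $\sigma|Q|^2+\Im(\rme^gP\ol Q)$ differs from $H$ by at most $3\eta m$ on the unit disc. The corresponding set $Y$ contains all zeros of $H$ in the disc, and so it contains all $X_i$ by (ii). On $Y$, we have $|H|\le6\eta m$, so $Y$ has area $o(1)$ by (iii). Hence one of the events $\Omega$ occurs for infinitely many $L$, which has probability zero.
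\end{proof}

It remains to translate these results back to signals.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Lambda\subset\bbR^2$ be uniformly discrete and let $\epsilon>0$.
\begin{enumerate}
\item[(a)] If $\Lambda$ is a lattice, or a shifted lattice, of density $D<4$, then there is a $\rho>0$ such that every $\rho$-perturbation of $\Lambda$ admits a counterexample $f_\pm$ which satisfies, for some $C>0$,
\begin{equation}\label{eq:decay}
|\calV_\phi f_\pm(x,\omega)|\le C\rme^{-\frac\pi2\left(1-\frac D4-\epsilon\right)(x^2+\omega^2)},\qquad x,\omega\in\bbR.
\end{equation}
\item[(b)] If $D:=D^+(\Lambda)<4$, then for every $\rho>0$, the random $\rho$-perturbation of $\Lambda$ almost surely admits a counterexample which satisfies \eqref{eq:decay}.
\item[(c)] If $D^-(\Lambda)>4$, then for every $\rho>0$, the random $\rho$-perturbation of $\Lambda$ is almost surely a uniqueness set.
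\item[(d)] If $0<D:=D^-(\Lambda)\le4$, then for every $\rho>0$, almost surely no counterexample on the random $\rho$-perturbation of $\Lambda$ satisfies \eqref{eq:decay} with $+\epsilon$ in place of $-\epsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (a) and (c) answer Question~\ref{q} for all lattices of density other than four, and part (d) shows that the rate in \eqref{eq:decay} is optimal. In (c), a single event of probability one works for all signals. Applying (c) with a small $\rho$ to hexagonal lattices gives uniformly discrete uniqueness sets of any density above four. Their separation can be arbitrarily close to $12^{-1/4}\approx0.537$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (a) and (b), choose $\alpha$ with $D/4<\alpha<\min(1,D/4+\epsilon)$. Lemma~\ref{lem:lattice} or Lemma~\ref{lem:low} gives a real pair $U,V\in\calE_\alpha$ on the perturbed set. Put $f_\pm=\calB^{-1}(U\pm\rmi V)$. These signals are linearly independent. By \eqref{eq:bargmann} and \eqref{eq:polar}, they form a counterexample and satisfy \eqref{eq:decay}. For a shifted lattice, apply the corresponding time-frequency shift to both signals. Since $\alpha<D/4+\epsilon$, this only changes $C$.

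For (c) and (d), suppose that $f_\pm$ is a counterexample on a set $S$ with $F_\pm:=\calB f_\pm\in\calE_\beta$. If $F_+$ and $F_-$ are linearly independent, then $(F_++F_-)/2$ and $(F_+-F_-)/(2\rmi)$ form a real pair on $S$ by \eqref{eq:polar}. Otherwise, the two functions are $F$ and $cF$ with $F\ne0$ and $|c|\ne1$. Then $F$ vanishes on $S$, and $F,zF$ form a real pair on $S$. In both cases, $\calE_\alpha$ contains a real pair on $S$ for every $\alpha>\beta$. In (c), we take $\beta=1$. In (d), we may assume $\epsilon<D/4$ and take $\beta=D/4-\epsilon$. Lemma~\ref{lem:high} with $\beta<\alpha<D^-(\Lambda)/4$ completes the proof.
\end{proof}

\begin{remark}
The words ``almost surely'' cannot be removed from (c), since unperturbed lattices of every density admit counterexamples \cite{AW}. We do not know whether they can be removed from (b), that is, whether every uniformly discrete set with $D^+(\Lambda)<4$ admits a counterexample. Question~\ref{q} also remains open at density exactly four.
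\end{remark}

\end{document}
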